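\documentclass[12pt]{article}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large \bf Limits on Neutron Lorentz Violation \\
From the Survival of Cosmic Ray Nuclei}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5ex}

\centerline{\bf Abstract}

\bigskip

Lorentz violation for neutrons changes the neutron-proton mass difference inside
a fast nucleus. A large enough change of either sign makes the nucleus
disintegrate by repeated $\beta$-decay. If nuclei no heavier than iron arrive
from all parts of the sky with energies above 40 EeV, as air shower data
indicate, then all nine neutron coefficients $c_{\mu\nu}$ are bounded at once.
The largest difference between eigenvalues of $c_{jk}$ is below
$3\times10^{-19}$, whereas pulsar timing limited only the smallest difference, to
$1.7\times10^{-8}$. The three anisotropic boost coefficients are below
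$1.5\times10^{-19}$ and the isotropic coefficient is below $1.2\times10^{-19}$.
These four limits improve on the best two-sided laboratory results by about two
and six orders of magnitude, respectively. Operators of dimensions five and six
are also bounded.

\end{titlepage}

\newpage

Lorentz symmetry may be only an approximate symmetry of nature. It can break
spontaneously in string theory~\cite{ref-samuel}, and a small breaking could be
one of the few traces of quantum gravity that is accessible at low energies.
Searches have been made with atomic clocks, resonant cavities, spin-polarized
matter, particle beams, and many kinds of astronomical sources, so far with null
results. These results are compared using an effective field theory, the standard
model extension (SME)~\cite{ref-sme1,ref-sme2}, and they are collected
in~\cite{ref-tables}.

The SME coefficients are known very unevenly. Laboratory neutrons move slowly, so
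their behavior under boosts has been tested much less accurately than their
behavior under rotations. Astrophysics offers other neutrons to study. Those in
pulsars were used by Altschul~\cite{ref-pulsar} to constrain rotation invariance.
Here we shall use those bound in ultra-high-energy cosmic ray nuclei, whose
Lorentz factors are close to $10^{9}$.

We adopt the same Lagrange density as in~\cite{ref-pulsar},
\begin{equation}
\label{eq-L}
{\cal L}=\bar{\psi}[(\gamma^{\mu}+c^{\nu\mu}\gamma_{\nu})i\partial_{\mu}-m]\psi ,
\end{equation}
for the neutron field $\psi$, and all other sectors are taken to be conventional.
At first order only the symmetric, traceless part of $c$ matters. In
sun-centered celestial equatorial coordinates, its nine components are the
isotropic coefficient $c_{TT}=c_{JJ}$, the three boost coefficients
$c_{(TJ)}=c_{TJ}+c_{JT}$, and the five anisotropic parts of $c_{JK}$. We shall
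allow all nine to be nonzero together.

The pulsar timing limit~\cite{ref-pulsar} is $1.7\times10^{-8}$ on the smallest
difference between the eigenvalues $c_{11}$, $c_{22}$, and $c_{33}$ of $c_{JK}$.
It says nothing about a cylindrically symmetric background, such as
$c_{Q}=c_{XX}+c_{YY}-2c_{ZZ}$, or about the four components with time indices.
Later pulsar analyses, which concern the analogous gravitational coefficients,
reach $10^{-15}$ for single components and about $10^{-11}$ in a global
fit~\cite{ref-shao,ref-dong}. In the laboratory, a $^{21}$Ne comagnetometer has
limited the four spatial components other than $c_{Q}$ at the $10^{-29}$
level~\cite{ref-smiciklas}. The remaining five have been reached by reanalyzing
cesium fountain data with a detailed model of the nucleus~\cite{ref-pihan}. If the
proton coefficients vanish, the resulting sensitivities are about $10^{-20}$ for
$c_{Q}$, $10^{-17}$ for $c_{(TJ)}$, and $10^{-13}$ for $c_{TT}$. So the tensor as
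a whole has a two-sided bound only at the $10^{-13}$ level.

The work closest to ours concerns cosmic ray protons. Coleman and
Glashow~\cite{ref-coleman} showed that a fast proton can $\beta$-decay if the
neutron has a lower limiting speed. Altschul~\cite{ref-protons} used this to bound
$c_{(TJ)}$ and $\frac{1}{4}c_{Q}$ by $5\times10^{-14}$, with no assumptions about
the leptons, and he noted that conventional leptons would allow a sensitivity
near $10^{-22}$. He also remarked that protons could convert inside iron nuclei,
giving weaker bounds. However, proton decay constrains only one sign of the speed
difference, and two-sided bounds followed only after $c_{TT}$ was set to zero.
That analysis also assumed that the highest-energy primaries are mostly protons,
which the data no longer support~\cite{ref-auger}.

Our starting point is that a nucleus, unlike a proton, is vulnerable to both
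signs. It is known from studies of hypothetical quark masses that nuclei do not
survive if the two nucleon masses differ by too much~\cite{ref-agrawal}. We shall
see that $c$ produces just such a difference. The spontaneous nucleon emission
considered in~\cite{ref-saveliev} is a different process, in which no nucleon
changes its identity.

Our model of the nucleus will be simple. We treat it as $Z\geq1$ protons and
$A-Z\geq1$ neutrons, held together by the usual forces, with a binding energy
small compared with the total mass. The calculation has three parts: the
kinematics of the decay, an estimate of the nuclear energies and rates involved,
and the passage from individual directions on the sky to the components of $c$.

For momenta $p\gg m$, the proton and neutron energies are
\begin{equation}
\label{eq-disp}
E_{p}=p+\frac{m^{2}}{2p},\qquad E_{n}=p+\frac{m^{2}}{2p}-f(\hat{n})\,p ,
\end{equation}
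where $\hat{n}$ is the direction of motion and
\begin{equation}
\label{eq-f}
f(\hat{n})=c_{TT}+c_{(TJ)}n_{J}+c_{JK}n_{J}n_{K}.
\end{equation}
We use a common mass $m=939$ MeV and shall restore the mass difference shortly.
The constituents of a bound state share one group velocity,
$v=1-1/(2\gamma^{2})$. Setting $dE/dp=v$ for each species, we find that the protons
have mean momentum $\gamma m$, while the neutrons have mean momentum $y\gamma m$,
with
\begin{equation}
\label{eq-y}
y^{-2}=1-2\gamma^{2}f .
\end{equation}
We do not assume that $\gamma^{2}f$ is small. The energy in the frame moving with
the nucleus is $\gamma(E-vP)$. So if two states have the same total momentum $P$,
their energy difference in that frame is $\gamma$ times the difference in $E$.

The decays of interest are
\begin{equation}
\label{eq-decays}
\begin{array}{ll}
(A,Z)\rightarrow(A-1,Z)+p+e^{-}+\bar{\nu}_{e} & \quad(f<0),\\
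(A,Z)\rightarrow(A-1,Z-1)+n+e^{+}+\nu_{e} & \quad(f>0).
\end{array}
\end{equation}
To show that such a channel is open, it is enough to exhibit one configuration of
the products with the same momentum as the parent and a lower energy. We
construct it in two steps.

First we detach the nucleon that is to be converted, leaving both it and the
remnant moving with velocity $v$. This costs the separation energy $S$ in the
comoving frame. Restoring the total momentum costs only a recoil energy of order
$S^{2}/Am$, which we neglect. Then we change the identity of the detached nucleon
without changing its momentum $p$. By (\ref{eq-disp}), this releases a comoving
energy $G=\gamma|f|p$. For $f<0$ the converted particle is a neutron, with
$p=y\gamma m$, and for $f>0$ it is a proton, with $p=\gamma m$. Using
(\ref{eq-y}),
\begin{equation}
\label{eq-G}
G=\frac{m}{2}\left(y^{-1}-y\right)\quad(f<0),\qquad
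G=\frac{m}{2}\left(1-y^{-2}\right)\quad(f>0).
\end{equation}
The electron mass and the ordinary nucleon mass difference together cost at most
$m_{n}-m_{p}+m_{e}=1.8$ MeV. The energy left for the decay is therefore
\begin{equation}
\label{eq-Q}
Q\geq G-S-1.8\ {\rm MeV}.
\end{equation}

What is measured is the energy $E$ of the nucleus rather than $\gamma$, so we
define
\begin{equation}
\kappa=2|f|\left(\frac{E}{Am}\right)^{2}.
\end{equation}
The energy per nucleon $E/A$ is a weighted mean of $\gamma m$ and $y\gamma m$,
reduced slightly by the binding. It cannot exceed the larger of the two. If $f<0$,
then $y<1$ and $\gamma m\geq E/A$, so $y^{-2}\geq1+\kappa$ and
$G\geq\frac{m}{2}\kappa/\sqrt{1+\kappa}$. If $f>0$, then $y>1$ and
$y\gamma m\geq E/A$, so $y^{2}-1=2fy^{2}\gamma^{2}\geq\kappa$. For both signs,
\begin{equation}
\label{eq-Gbound}
G\geq\frac{m}{2}\,\frac{\kappa}{1+\kappa}.
\end{equation}
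If nuclei cannot survive once $G$ exceeds some value $G_{*}$, then a nucleus seen
moving in the direction $\hat{n}$ requires
\begin{equation}
\label{eq-single}
|f(\hat{n})|\leq\frac{G_{*}}{m-2G_{*}}\left(\frac{Am}{E}\right)^{2}.
\end{equation}

Nuclear physics enters only through $G_{*}$, and we shall estimate this
generously. It is not sufficient to destabilize the familiar isotopes, since they
might decay into exotic ones that would make similar air showers. We must
therefore use the largest $S$ of any nucleus with $A\leq56$. The largest tabulated
one-nucleon separation energies are about 32 MeV, for protons in light nuclei at
the neutron drip line~\cite{ref-ame}.

The Lorentz violation also affects $S$. The second derivatives of $E_{n}$ show
that the neutron's inertia is multiplied by $y^{3}$ along $\hat{n}$ and by $y$ in
the transverse directions. For $G=55$ MeV, $y$ differs from unity by 6\%, and
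neutron kinetic energies change by 10\%, or about 4 MeV at the Fermi surface. We
allow 10 MeV for this effect, for the accompanying shift of the drip lines, and
for changes in the charge exchange forces. With $S\leq42$ MeV, the choice
\begin{equation}
\label{eq-Gstar}
G_{*}=55\ {\rm MeV}
\end{equation}
leaves $Q>11$ MeV in the worst case. Near the valley of stability $Q$ is about
three times larger.

We assume that the decays do not close again at larger $\kappa$. This is well
motivated, because $G$ initially grows much faster than the correction to $S$ and
eventually reaches at least $m/2$, far more than the depth of the nuclear
potential. Moreover, a much larger $|f|$ would simply move the threshold down to
lower energies, where nuclei are also observed.

The decays are fast. Scaling the free neutron lifetime by the usual $Q^{5}$ phase
space factor gives 10 ms for $Q=11$ MeV and a single active nucleon. Pauli
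blocking should be only partial, since the conversion involves a momentum transfer
$m|y-y^{-1}|\approx110$ MeV in the comoving frame. This is close to the momentum
transfer in muon capture, where a tenth or more of the protons in such nuclei
remain active~\cite{ref-measday}. The daughter has essentially the same $\gamma$ as
its parent and so is unstable in turn. An iron nucleus is thus taken apart in
under a second of proper time. A 5 $\mu$G Galactic field turns the nucleus at a
rate $ZeB/Am\approx0.024$ rad per second of proper time, so the whole chain is
completed within about $1^{\circ}$ of deflection. The result depends only weakly on
this estimate. If the rates were a hundred times smaller, we could compensate by
raising $G_{*}$ to 72 MeV, which would weaken (\ref{eq-single}) by less than 40\%.

We now turn to the data. The Pierre Auger Observatory has measured the mean and
the fluctuations of the depth of shower maximum from 3 to 100 EeV. The composition
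becomes heavier and purer with energy, and a large fraction of light primaries
between 50 and 100 EeV is excluded~\cite{ref-auger}. The small fluctuations are
particularly useful here. They are controlled mainly by the first interaction, so
they distinguish nuclei from single nucleons with little dependence on how the
rest of the shower is modeled. Auger finds no difference in composition between
the northern and southern parts of its field of view~\cite{ref-auger2}. In the
northern sky, the Telescope Array infers heavy, highly charged primaries above 100
EeV from the isotropy of its events~\cite{ref-ta}.

We take $E\geq40$ EeV and the least favorable mass, $A=56$, so that
\begin{equation}
E/A\geq p_{0}=7.14\times10^{8}\ {\rm GeV}.
\end{equation}
Then (\ref{eq-single}) and (\ref{eq-Gstar}) give
\begin{equation}
\label{eq-eta}
|f(\hat{n})|\leq\eta=1.15\times10^{-19}
\end{equation}
in each direction from which such nuclei arrive. Where (\ref{eq-eta}) failed, the
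nuclei would be replaced by nucleons of energy $E/A$, and only the minority of
primaries that were single nucleons to begin with would be left above 40 EeV.
There would be a deep hole in the distribution of arrival directions. The two
observatories have jointly mapped the whole sky at these energies, with a
smoothing radius of $20^{\circ}$, and the maps contain no such
hole~\cite{ref-biteau}. The joint data set now includes 2936 Auger events above 32
EeV and 228 Telescope Array events above 57 EeV~\cite{ref-joint}, so a typical cap
of that radius holds of order ten events or more.

Our observational input is therefore that {\em every cap of radius
$\rho=20^{\circ}$ contains a direction in which a nucleus with $E/A\geq p_{0}$ can
survive}. We count the small magnetic deflection found above as part of $\rho$.

This is enough to control $f$ everywhere. Let $M$ be the maximum of $|f|$ on the
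sphere. Draw the great circle from a point where the maximum is attained to a point
within a distance $\rho$ where (\ref{eq-eta}) holds. Along this circle, $f$ is a
real trigonometric polynomial $t(\theta)$ of degree at most $k=2$, and we may
choose its sign so that $t(0)=M$. The Bernstein-Szeg\H{o}
inequality~\cite{ref-borwein} states that any such polynomial obeys
$t'^{2}+k^{2}t^{2}\leq k^{2}M^{2}$. Hence $\arccos(t/M)$ changes at a rate no greater
than $k$, and $t(\theta)\geq M\cos k\theta$ for $|\theta|\leq\pi/k$. Provided
$k\rho<90^{\circ}$, it follows that
\begin{equation}
\label{eq-cover}
M\leq\frac{\eta}{\cos k\rho}.
\end{equation}
For $k=2$ this is $M\leq1.5\times10^{-19}$. (The angular dependence of $f$ also
tilts the neutron velocity slightly, which we have ignored. That adds a term of
order $M^{2}$ to $\eta$, and this cannot affect the conclusion as long as
$M\ll1$.)

The parts of $f$ that are even and odd under $\hat{n}\rightarrow-\hat{n}$ are each
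bounded by $M$. The odd part is $c_{(TJ)}n_{J}$, so the length of the vector
$c_{(TJ)}$ is at most $M$. The even part is the quadratic form of the matrix
$c_{TT}\delta_{JK}+c_{JK}$, all of whose eigenvalues must then lie between $-M$ and
$M$. The trace of this matrix is $4c_{TT}$, and its eigenvalue differences are
those of $c_{JK}$. We obtain our main result,
\begin{eqnarray}
\label{eq-main1}
\max\left(|c_{11}-c_{22}|,|c_{11}-c_{33}|,|c_{22}-c_{33}|\right) & \leq & 2M\leq3.0\times10^{-19},\\
\label{eq-main2}
\sqrt{c_{(TX)}^{2}+c_{(TY)}^{2}+c_{(TZ)}^{2}} & \leq & M\leq1.5\times10^{-19},\\
\label{eq-main3}
|c_{TT}| & \leq & {\textstyle\frac{3}{4}}M<1.2\times10^{-19}.
\end{eqnarray}
In particular, $|c_{Q}|\leq4M\leq6\times10^{-19}$. The bounds hold
simultaneously, and no cancellation among the nine coefficients can evade them.

These are threshold bounds, conditional on the inputs we have stated, and we do
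not attach a confidence level to them. They scale as $(A/E)^{2}$. Lowering the
energy scale by its 14\% uncertainty would weaken them by 35\%. They would be 18
times weaker if all the primaries were as heavy as uranium, and 16 times stronger
if nitrogen could be identified at 40 EeV across the sky. Lepton coefficients below
about $\gamma^{-2}\sim10^{-18}$ would change the decay rates only by factors of
order one. If protons have coefficients as small as those bounded here, $c$ should
be read as the difference between the neutron and proton tensors.

The least secure input is the composition in the far northern sky, which has been
argued to be lighter~\cite{ref-sokolsky}. It is therefore useful to know what
follows if (\ref{eq-eta}) is established only on a set covering a fraction $\mu$ of
the sphere, with no information about its shape. Consider the great circles
through the maximum of $|f|$, with $\theta$ measured from that point. The fraction
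$\mu$ is the average over these circles of $\frac{1}{4}\int|\sin\theta|\,d\theta$,
taken over the part of each circle lying in the set. On some circle, this quantity
is at least $\mu$. If the part in the set has total length $\ell$, the quantity is
at most $\sin(\ell/4)$, so $\sin(\ell/4)\geq\mu$. The sharp Remez
inequality~\cite{ref-tikhonov} states that a trigonometric polynomial of degree $k$
which is bounded by $\eta$ outside a set of length $s$ is bounded everywhere by
$\eta\,T_{2k}[\sec(s/4)]$, where $T_{2k}$ is a Chebyshev polynomial. With
$s=2\pi-\ell$ and $k=2$, we find
\begin{equation}
\label{eq-remez}
M\leq\eta\,T_{4}(1/\mu)=\eta\left(8\mu^{-4}-8\mu^{-2}+1\right).
\end{equation}
The 70\% of the sky that Auger sees at zenith angles below $60^{\circ}$ gives
$M\leq2.1\times10^{-18}$. Even an arbitrary half of the sky gives
$M<1.2\times10^{-17}$, which still improves the two-sided limit on $c_{TT}$ by four
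orders of magnitude.

The same reasoning applies to spin-independent operators of higher dimension $d$,
taken one dimension at a time. For these, the term $fp$ in (\ref{eq-disp}) becomes
$f_{d}(\hat{n})p^{r+1}$, where $r=d-4$. The function $f_{d}$ is a sum of spherical
harmonics with $j\leq d-2$, whose $(d-1)^{2}$ coefficients are the
ultrarelativistic coefficients of~\cite{ref-mewes}. Writing $p_{n}=y\gamma m$, we
now have
\begin{equation}
y^{-2}=1-2(r+1)\gamma^{2}f_{d}\,p_{n}^{r},\qquad
\kappa=\frac{2|f_{d}|}{m^{2}}\left(\frac{E}{A}\right)^{r+2}.
\end{equation}
For $f_{d}<0$, converting a neutron releases $G=m(y^{-1}-y)/[2(r+1)]$, and
$E/A\leq\gamma m$ implies $\kappa\leq2G/(my^{r+1})$. The condition $G\leq G_{*}$ then
requires $y>0.889$ and $\kappa<0.15$ for $d=5$. For $d=6$, it requires $y>0.839$ and
$\kappa<0.20$.

For $f_{d}>0$, there is a simpler obstruction. The curvature
$d^{2}E_{n}/dp^{2}=m^{2}/p^{3}-r(r+1)f_{d}\,p^{r-1}$ changes sign at high momentum.
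Beyond that point the neutrons have negative longitudinal inertia, and the nucleus
can emit them spontaneously, much as in~\cite{ref-saveliev}. Already at the
inflection, doubling the momentum of one neutron at the expense of many others
releases about 135 MeV for $d=5$ and 275 MeV for $d=6$, well above $S$. Since
$p_{n}\geq E/A$, survival requires $\kappa<2/[r(r+1)]$.

For either sign, then, $\kappa<1$ for $d=5$ and $\kappa<\frac{1}{3}$ for $d=6$.
Applying (\ref{eq-cover}) with $k=d-2$ gives
\begin{eqnarray}
\max|f_{5}| & < & \frac{m^{2}}{2p_{0}^{3}\cos60^{\circ}}<2.5\times10^{-27}\ {\rm GeV}^{-1},\\
\max|f_{6}| & < & \frac{m^{2}}{6p_{0}^{4}\cos80^{\circ}}<3.3\times10^{-36}\ {\rm GeV}^{-2}.
\end{eqnarray}
Each spherical coefficient is at most $\sqrt{4\pi}$ times the corresponding
maximum. All 16 coefficients with $d=5$ are thus below $9\times10^{-27}$
GeV$^{-1}$, and all 25 with $d=6$ are below $1.2\times10^{-35}$ GeV$^{-2}$. The
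$^{21}$Ne data constrain four combinations with $j=2$ at about $10^{-29}$ in GeV
units~\cite{ref-vargas}. For those four, the laboratory limits are the stronger
ones when $d=5$, while ours are stronger by six orders of magnitude when $d=6$.

The bound (\ref{eq-main1}) is nearly eleven orders of magnitude below the pulsar
timing limit, and it has no blind spot for cylindrically symmetric backgrounds. It
does not surpass the clock experiments for the spatial coefficients. The $^{21}$Ne
limits on four of them are far tighter, and the cesium sensitivity to $c_{Q}$ is
better by more than an order of magnitude, although it depends on the small,
calculated neutron contribution in a nucleus with a valence proton. Our gain over
earlier work lies in (\ref{eq-main2}) and (\ref{eq-main3}), which are the strongest
two-sided bounds we know of on the boost coefficients that do not assume $c_{TT}$
vanishes, and on $c_{TT}$ itself. Because those were the worst known components,
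the bound on the full neutron tensor in (\ref{eq-L}) falls from about $10^{-13}$ to
a few times $10^{-19}$.

\begin{thebibliography}{99}

\bibitem{ref-samuel}V. A. Kosteleck\'{y}, S. Samuel, Phys. Rev. D {\bf 39}, 683
(1989).
\bibitem{ref-sme1}D. Colladay, V. A. Kosteleck\'{y}, Phys. Rev. D {\bf 55}, 6760
(1997).
\bibitem{ref-sme2}D. Colladay, V. A. Kosteleck\'{y}, Phys. Rev. D {\bf 58}, 116002
(1998).
\bibitem{ref-tables}V. A. Kosteleck\'{y}, N. Russell, Rev. Mod. Phys. {\bf 83}, 11
(2011); 2026 edition, arXiv:0801.0287.
\bibitem{ref-pulsar}B. Altschul, Phys. Rev. D {\bf 75}, 023001 (2007);
hep-ph/0608094.
\bibitem{ref-shao}L. Shao, R. N. Caballero, M. Kramer, N. Wex, D. J. Champion,
A. Jessner, Class. Quantum Grav. {\bf 30}, 165019 (2013).
\bibitem{ref-dong}Y. Dong, Z. Wang, L. Shao, Phys. Rev. D {\bf 109}, 084024 (2024).
\bibitem{ref-smiciklas}M. Smiciklas, J. M. Brown, L. W. Cheuk, S. J. Smullin,
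M. V. Romalis, Phys. Rev. Lett. {\bf 107}, 171604 (2011).
\bibitem{ref-pihan}H. Pihan-Le Bars, {\em et al.}, Phys. Rev. D {\bf 95}, 075026
(2017).
\bibitem{ref-coleman}S. Coleman, S. L. Glashow, Phys. Rev. D {\bf 59}, 116008
(1999).
\bibitem{ref-protons}B. Altschul, Phys. Rev. D {\bf 78}, 085018 (2008);
arXiv:0805.0781.
\bibitem{ref-auger}A. Abdul Halim, {\em et al.} (Pierre Auger Collaboration), Phys.
Rev. Lett. {\bf 134}, 021001 (2025); arXiv:2406.06315.
\bibitem{ref-agrawal}V. Agrawal, S. M. Barr, J. F. Donoghue, D. Seckel, Phys. Rev.
D {\bf 57}, 5480 (1998).
\bibitem{ref-saveliev}A. Saveliev, L. Maccione, G. Sigl, JCAP {\bf 03}, 046 (2011);
arXiv:1101.2903.
\bibitem{ref-ame}M. Wang, W. J. Huang, F. G. Kondev, G. Audi, S. Naimi, Chin. Phys.
C {\bf 45}, 030003 (2021).
\bibitem{ref-measday}D. F. Measday, Phys. Rep. {\bf 354}, 243 (2001).
\bibitem{ref-auger2}Pierre Auger Collaboration, arXiv:2507.10292.
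\bibitem{ref-ta}R. U. Abbasi, {\em et al.} (Telescope Array Collaboration), Phys.
Rev. Lett. {\bf 133}, 041001 (2024); arXiv:2406.19287.
\bibitem{ref-biteau}J. Biteau, {\em et al.} (Pierre Auger and Telescope Array
Collaborations), EPJ Web Conf. {\bf 210}, 01005 (2019); arXiv:1905.04188.
\bibitem{ref-joint}Pierre Auger and Telescope Array Collaborations,
arXiv:2507.10441.
\bibitem{ref-borwein}P. Borwein, T. Erd\'{e}lyi, {\em Polynomials and Polynomial
Inequalities} (Springer, New York, 1995), Sec. 5.1.
\bibitem{ref-sokolsky}P. Sokolsky, R. D'Avignon, arXiv:2110.09588.
\bibitem{ref-tikhonov}S. Tikhonov, P. Yuditskii, Constr. Approx. {\bf 52}, 233
(2020).
\bibitem{ref-mewes}V. A. Kosteleck\'{y}, M. Mewes, Phys. Rev. D {\bf 88}, 096006
(2013).
\bibitem{ref-vargas}V. A. Kosteleck\'{y}, A. J. Vargas, Phys. Rev. D {\bf 98},
036003 (2018).

\end{thebibliography}
\end{document}
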